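\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FDRd}{\mathrm{FDR}_{\mathrm{dir}}}

\title{Controlling sign errors in high dimensions\\with model-X knockoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper shows how model-X knockoffs can report whether each selected variable raises or lowers the outcome, controlling the directional false discovery rate in finite samples and in any dimension.
Earlier finite-sample guarantees for knockoffs required at least as many observations as variables, or referred to a screened submodel.
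The usual model-X filter does not fill this gap, as it can get every sign wrong.
We give two solutions. The first is valid for any known distribution of the explanatory variables and any conditional distribution of the outcome.
The second, for linear models with Gaussian designs, applies the square-root lasso to all the data. It needs one change to the penalty if the variables are correlated, and none if they are independent.
Neither guarantee assumes sparsity, and both methods detect effects of order $\sqrt{\log p/n}$ under suitable conditions.
The proofs build on the notion of almost independence introduced for the multi-environment knockoff filter.
\end{abstract}

\section{Introduction}

A scientist who learns that a variable is associated with an outcome will usually want to know in which direction.
A genetic variant that protects against a disease and one that promotes it suggest opposite interventions.
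Moreover, for a complex trait it is plausible that a great many variants have some effect, however small~\cite{boyle2017}.
If no effect is exactly zero, every list of discoveries controls the false discovery rate~\cite{bh1995}, and the informative question is whether the reported signs are right~\cite{tukey1991,gelman2000}.
The {\em directional} false discovery rate~\cite{by2005} addresses this question by counting a discovery as false if its effect is zero or has the opposite sign.

Barber and Cand\`es~\cite{bc2019} proved that the fixed-design knockoff filter~\cite{bc2015} controls this error rate in Gaussian linear models with more observations $n$ than variables $p$.
When $p>n$, they first screen the variables, and their guarantees then refer to the coefficients of the screened model. These may differ in sign from the original coefficients if a relevant variable is missed.
Model-X knockoffs~\cite{candes2018} remove both the restriction on the dimension and the linear model, assuming instead that the distribution of the explanatory variables is known. However, they only test conditional independence.
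To our knowledge, it has remained open whether knockoffs can control sign errors for the full model when $p>n$.

The obstacle is that the model-X theory rests on independent coin flips.
A null variable can be exchanged with its knockoff without changing the law of the data, so the signs of the null statistics are fair and mutually independent.
A variable at risk of a sign error is not null. It enters the outcome, and through the outcome it affects the statistics of all other variables.
Therefore, we should expect neither symmetry nor independence.

This paper overcomes that obstacle with an idea developed by Li, Sesia, Romano, Cand\`es and Sabatti~\cite{li2021} to find associations that hold across several environments.
They showed that the knockoff filter tolerates dependence as long as each null sign is conservative given all the others, a property they call {\em almost independence}.
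They also showed that the data may be reused to guide the analysis once variables and knockoffs have been randomly swapped, entry by entry.
We find that the same properties can be obtained for sign errors, provided the statistics ignore a suitable part of the outcome.
In general, it suffices to record on which side of a fitted median each outcome lies; nothing needs to be ignored if the outcome is binary.
For the square-root lasso with a Gaussian design, it suffices that the statistics do not use the length of the residual.

The paper is organized as follows.
Section~\ref{sec:problem} defines the hypotheses.
Section~\ref{sec:methods} contains the main results, Theorems~\ref{th:general} and~\ref{th:lasso}.
Section~\ref{sec:power} studies power, and Section~\ref{sec:discussion} describes what remains open.
The appendices contain a counterexample for the usual filter and the longer proofs.

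\subsection*{Related work}

The closest work is~\cite{bc2019}, discussed above.
Other finite-sample directional guarantees for regression include conditional calibration~\cite{fithian2022}, which needs $n>p$ in the linear model, and the recent response-guided knockoffs~\cite{freestone2026}, which handle a prespecified direction if $n>p+2$.
In high dimensions, Javanmard and Javadi~\cite{javanmard2019} control the directional false discovery rate with the debiased lasso. They do not need to know the distribution of the design, but their result is asymptotic and assumes a linear model with $o(\sqrt{n}/\log^2 p)$ non-zero coefficients.
Randomization tests can be valid for one-sided hypotheses~\cite{caughey2023}, so one could also test each variable separately. The resulting p-values are dependent, though, and the generic remedies are a $\log p$ correction~\cite{by2001} or a conversion to e-values~\cite{wang2022}. Our methods run the knockoff filter at the nominal level.

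Several of our tools have precedents.
Theorem~\ref{th:filter} is a modest extension of Theorem~1 in~\cite{li2021}, whose leave-one-out proof goes back to~\cite{bcs2020}; a similar tail condition appears in~\cite{lizhang2025} for independent p-values.
Sums and differences of variables and knockoffs are central to~\cite{bc2019,lifithian2021}.
The joint density of a lasso solution and its subgradient was derived for fixed designs in~\cite{zhou2014}, and the Kac--Rice method was applied to penalized regression in~\cite{taylor2016}; we need a random-design calculation of this kind.
Finally, our power analysis passes from estimation error to discoveries in the manner of~\cite{fan2020}.

\section{Conditional associations with a direction} \label{sec:problem}

Consider $n$ independent observations $(X^{(i)},Y_i)$, with $X^{(i)} \in \R^p$ and $Y_i$ in a Borel set $\mathcal{Y} \subseteq \R$.
The distribution of each $X^{(i)}$ is known, that of $Y_i \mid X^{(i)}$ is arbitrary, and both may depend on $i$.
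We write $X \in \R^{n \times p}$ and $Y \in \R^n$ for the stacked data.
For a variable $j$ and a direction $\xi \in \{-1,+1\}$, define the null hypothesis
\begin{align} \label{eq:null}
\mathcal{H}_{j,\xi} : \quad \xi \cdot \Prob[Y_i > y \mid X^{(i)} = x] \text{ is nonincreasing in } x_j, \text{ for all } i, y, x_{-j}.
\end{align}
It is enough for this to hold for one version of the conditional distribution, and for $x$ in a set of probability one.
In words, rejecting $\mathcal{H}_{j,+1}$ asserts that increasing the $j$-th variable, with the others held fixed, makes large outcomes more likely at least somewhere.

Our goal is to select a set $\hat{\mathcal{S}}$ of variables, along with directions $\xi_j$, such that
\begin{align} \label{eq:fdr}
\FDRd := \Ex\left[ \frac{|\{ j \in \hat{\mathcal{S}} : \mathcal{H}_{j,\xi_j} \text{ is true} \}|}{|\hat{\mathcal{S}}| \vee 1} \right] \leq \alpha,
\end{align}
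for a given $\alpha \in (0,1)$.
Conditional independence implies both $\mathcal{H}_{j,+1}$ and $\mathcal{H}_{j,-1}$, so~\eqref{eq:fdr} is stronger than the usual model-X guarantee.
It also covers the familiar parametric notion of a sign error.
Indeed, suppose $Y_i = g(\beta^\top X^{(i)}, \varepsilon_i)$, where $\varepsilon_i$ is independent of $X^{(i)}$ and $g$ is nondecreasing in its first argument. This includes logistic and Poisson regression, as well as linear regression with any noise.
Then $\xi\beta_j \leq 0$ implies $\mathcal{H}_{j,\xi}$, and so~\eqref{eq:fdr} bounds the expected proportion of discoveries with $\xi_j \neq \sign(\beta_j)$.
In a linear model with a nondegenerate Gaussian design, $\mathcal{H}_{j,\xi}$ is equivalent to $\xi\beta_j \leq 0$.

One might hope to run the usual model-X filter with lasso statistics and attach a sign to each discovery afterwards.
This is not valid in general.
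Appendix~\ref{app:example} gives an example with exact knockoffs in which $\FDRd$ tends to one, whether the signs are read from the lasso or computed by the rule that is valid for fixed designs~\cite{bc2019}.

\section{Methods} \label{sec:methods}

After recalling the necessary background, we state a condition under which the knockoff filter controls~\eqref{eq:fdr}. We then construct two families of statistics that satisfy it.

\subsection{Review: knockoffs and almost independence}

A knockoff $\tilde X^{(i)}$ is drawn given $X^{(i)}$, independently of the outcomes and of the other observations. The law of $(X^{(i)},\tilde X^{(i)})$ must be unchanged when any variable is swapped with its own knockoff~\cite{candes2018}.
It will be convenient to write
\begin{align*}
S = (X+\tilde X)/2, \qquad D = (X - \tilde X)/2, \qquad B_{ij} = \sign(D_{ij}),
\end{align*}
where $B_{ij}$ is an independent fair sign if $D_{ij}=0$.
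The {\em masked} variables $M = (S,|D|)$, with absolute values taken entrywise, reveal each pair $\{X_{ij},\tilde X_{ij}\}$ but not which member is real. They carry the same information as the randomly swapped matrix used in~\cite{li2021}.
By exchangeability, the entries of $B$ are independent fair signs given $M$, and $X_{ij} = S_{ij} + B_{ij}|D_{ij}|$.

Given statistics $W_1,\ldots,W_p$, let $N^+(t) = |\{j : W_j > t\}|$ and $N^-(t) = |\{j : W_j < -t\}|$.
The knockoff filter~\cite{bc2015} selects
\begin{align} \label{eq:filter}
\hat{\mathcal{S}} = \{j : W_j > T\}, \qquad T = \min\{ t \geq 0 : 1 + N^-(t) \leq \alpha N^+(t) \},
\end{align}
with $\min \emptyset = \infty$.
Its original analysis requires the signs of the null statistics to be independent.
Theorem~1 of~\cite{li2021} shows it is enough that each of them be positive with probability at most $1/2$, given all the magnitudes and all the other signs.

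\subsection{Almost independent signed statistics}

We need to relax this condition in two ways.
First, the hypothesis tested for each variable is random, because the direction is estimated.
Second, we cannot always condition on $|W_j|$, so we compare only the two tails of $W_j$.

\begin{definition}[Almost independent signed statistics] \label{def:ai}
Directions $\xi_j \in \{\pm1\}$ and statistics $W_j \in \R$ are almost independent if, for each $j$, there is a $\sigma$-algebra $\mathcal{G}_j$ with respect to which $\xi_j$ and $W_{-j}$ are measurable, and such that almost surely on the event that $\mathcal{H}_{j,\xi_j}$ is true,
\begin{align} \label{eq:ai}
\Prob[W_j > t \mid \mathcal{G}_j] \leq \Prob[W_j < -t \mid \mathcal{G}_j], \qquad \forall t \geq 0.
\end{align}
\end{definition}

\begin{theorem}[Directional knockoff filter] \label{th:filter}
If Definition~\ref{def:ai} holds, the selections in~\eqref{eq:filter}, reported with directions $\xi_j$, satisfy $\FDRd \leq \alpha$.
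\end{theorem}

The proof is in Appendix~\ref{app:filter}. The main task is to find useful statistics with this property.

\subsection{Signed statistics for arbitrary variables and outcomes} \label{sec:general}

The likelihood of an exact value $Y_i = y$ need not be monotone in $X_{ij}$, even in a linear model, since it depends on the unknown residual.
By contrast, the probability of $Y_i > y$ is monotone under~\eqref{eq:null}.
This suggests reducing each outcome to a one-sided event.
The following definition allows those events to be learned from the same data.

\begin{definition}[Stable summary] \label{def:stable}
Let $C = C(M,Y)$ be a measurable vector-valued function that determines signs $e \in \{-1,0,+1\}^n$.
We say $C$ is stable if $C(M,y') = C(M,y)$ for all $y,y' \in \mathcal{Y}^n$ such that, for the signs $e$ determined by $C(M,y)$,
\begin{align*}
y'_i = y_i \ \text{ if } e_i = 0, \qquad\qquad e_i(y'_i - y_i) \geq 0 \ \text{ if } e_i \neq 0.
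\end{align*}
\end{definition}

That is, pushing the outcomes further in their own directions does not change the summary.
If $\mathcal{Y} = \{0,1\}$, the whole vector $C = Y$ is stable, with $e_i = 2Y_i - 1$.
For other outcomes, one can take $C=e$, with $e_i = +1$ if $Y_i$ exceeds a fixed cutoff and $e_i=-1$ otherwise.
One can also fit the cutoffs by penalized median regression, such as with the elastic net.

\begin{prop} \label{prop:median}
Let $\phi_i(M)$ be any feature vectors, and let $\hat\gamma$ minimize $\sum_i |Y_i - \gamma^\top \phi_i(M)| + P(\gamma)$, for a strictly convex and coercive penalty $P$.
Then $C = (\hat\gamma, e)$, with $e_i = \sign(Y_i - \hat\gamma^\top\phi_i(M))$, is stable.
\end{prop}
\begin{proof}
Take $y,y'$ as in Definition~\ref{def:stable}, and let $\hat\gamma$ be the fit to $y$.
For $\gamma$ near $\hat\gamma$, every residual with $e_i \neq 0$ has sign $e_i$ under both $y$ and $y'$.
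There the two objectives differ by the constant $\sum_i e_i(y'_i - y_i)$.
Thus $\hat\gamma$ is a local minimizer for $y'$, and by strict convexity it is the unique minimizer. The signs are then also unchanged.
\end{proof}

Given a stable summary, any learning algorithm may be applied to $(M,C)$ to choose directions $\xi_j$, weights $c_{ij} \geq 0$, and odd nondecreasing functions $\psi_j$.
Random seeds and independent training data may also be used, since we can condition on them.
We then unmask the variables and compute
\begin{align} \label{eq:general-stat}
d_j = \sum_{i=1}^n c_{ij}\, e_i B_{ij}, \qquad W_j = \psi_j(\xi_j d_j).
\end{align}

\begin{theorem}[Model-X control of sign errors] \label{th:general}
For any $n$ and $p$, any valid knockoffs, and any conditional distribution of the outcome, the statistics in~\eqref{eq:general-stat} satisfy Definition~\ref{def:ai}. Consequently, $\FDRd \leq \alpha$.
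\end{theorem}
\begin{proof}
Fix $j$, and let $\mathcal{G}_j$ be generated by $M$, $C$, and the columns $B_{-j}$. These determine $\xi_j$ and $W_{-j}$.
Condition on $M$ and $B_{-j}$, so that the column $B_j$ is uniform on $\{\pm1\}^n$.
Fix a direction $\xi$ for which $\mathcal{H}_{j,\xi}$ is true, a vector $e$, and a measurable set $\mathcal{C}$ of summary values on which $\xi_j = \xi$ and the signs equal $e$.
Let $I = \{i : e_i \neq 0\}$, and define $U_i = \xi e_i B_{ij}$ for $i \in I$.

We claim that $\Prob[C \in \mathcal{C} \mid M, B]$ is nonincreasing in each $U_i$.
Given $(M,B)$, the outcomes are independent, and $B_{ij}$ affects only the law of $Y_i$.
Changing $U_i$ from $-1$ to $+1$ moves $X_{ij}$ weakly in the direction $\xi e_i$. By $\mathcal{H}_{j,\xi}$, this makes $e_i Y_i$ stochastically smaller.
By stability, the indicator of $\{C \in \mathcal{C}\}$ is nondecreasing in $e_i Y_i$ when the other outcomes are fixed. This proves the claim.

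As $\mathcal{C}$ is arbitrary and $B_j$ is uniform, Bayes' rule shows that the conditional probability mass function of $U$ given $\mathcal{G}_j$ is nonincreasing in each coordinate, almost surely on the event that $\xi_j=\xi$ and the signs equal $e$.
(Summing over the $B_{ij}$ with $i \notin I$ preserves this property.)
Given $\mathcal{G}_j$, the statistic $W_j = \psi_j(\sum_{i \in I} c_{ij} U_i)$ is an odd nondecreasing function of $U$.
Let $\Prob_0$ be the uniform law on $\{\pm1\}^I$.
Harris' inequality~\cite{harris1960} states that any two nondecreasing functions have nonnegative covariance under $\Prob_0$.
Applying it to minus the mass function and to the indicators of $\{W_j>t\}$ and $\{W_j \geq -t\}$, we get
\begin{align*}
\Prob[W_j > t \mid \mathcal{G}_j] \leq \Prob_0[W_j > t] = \Prob_0[W_j < -t] \leq \Prob[W_j < -t \mid \mathcal{G}_j].
\end{align*}
There are finitely many choices of $\xi$ and $e$, so~\eqref{eq:ai} follows.
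\end{proof}

A convenient implementation starts from an estimate $a_j$ of the $j$-th effect based on $(M,C)$, and sets
\begin{align} \label{eq:min-stat}
\xi_j = \sign(a_j), \qquad W_j = \sign(a_j d_j) \min\{|a_j|,|d_j|\},
\end{align}
with $\xi_j = +1$ if $a_j=0$.
Thus $W_j$ is large if the masked and unmasked estimates are both large and agree in sign.
For a binary outcome, one may fit any classifier to $(M,Y)$, obtain probabilities $\hat\pi_i$, and take $d_j$ proportional to the score $\sum_i D_{ij}(Y_i - \hat\pi_i)$. This corresponds to $c_{ij} \propto |D_{ij}|\,|Y_i - \hat\pi_i|$.
The directions may also be fixed in advance, which gives a model-X counterpart of the guarantee in~\cite{freestone2026}.

\subsection{Signed statistics from the square-root lasso} \label{sec:lasso}

The general method keeps one bit from each continuous outcome, and it adjusts only for the masked versions of the other variables.
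We now remove both restrictions in the model
\begin{align} \label{eq:linear}
Y = X\beta + \sigma\varepsilon, \qquad X^{(i)} \sim \mathcal{N}(0,\Sigma), \qquad \varepsilon \sim \mathcal{N}(0,I_n),
\end{align}
where $\varepsilon$ is independent of $X$, and $\beta$ and $\sigma>0$ are unknown.
We use Gaussian knockoffs~\cite{candes2018} with cross-covariance $\Sigma - \diag(s)$, where $0 \prec \diag(s) \prec 2\Sigma$.
Let $(\hat b, \tilde b)$ be the square-root lasso~\cite{belloni2011} estimate, which minimizes
\begin{align} \label{eq:sqrt}
\| Y - X b - \tilde X b' \|_2 + P(b,b')
\end{align}
over $b,b' \in \R^p$.
We use the customary coefficient difference statistics,
\begin{align} \label{eq:lcd}
W_j = |\hat b_j| - |\tilde b_j|, \qquad \xi_j = \sign(\hat b_j + \tilde b_j),
\end{align}
setting $\xi_j=+1$ if the sum is zero, and $W = 0$ if the fit interpolates $Y$.
Note that $\xi_j = \sign(\hat b_j)$ for every selected variable.

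\begin{theorem}[Square-root lasso control of sign errors] \label{th:lasso}
Assume~\eqref{eq:linear}, and let the weights $\lambda_j,\lambda_j'$ be fixed and positive. Suppose one of the following holds:
\begin{enumerate}
\item[(i)] $\Sigma$ is arbitrary, and $P(b,b') = \sum_j \left( \lambda_j |b_j + b'_j| + \lambda'_j |b_j - b'_j| \right)$;
\item[(ii)] $\Sigma$ is diagonal, $\tilde X$ is independent of $X$, and $P(b,b') = \sum_j \lambda_j (|b_j| + |b'_j|)$.
\end{enumerate}
Then the statistics in~\eqref{eq:lcd} satisfy Definition~\ref{def:ai}. Consequently, $\FDRd \leq \alpha$ for all $n$, $p$, $\beta$ and $\sigma$.
\end{theorem}

Case (ii) is the ordinary model-X procedure based on the square-root lasso.
Case (i) changes only the penalty, which equals $2\sum_j \lambda_j \max\{|b_j|,|b'_j|\}$ if $\lambda'_j = \lambda_j$.

The proof relies on the exact law of the fit.
Consider a matrix $A \in \R^{n \times 2p}$ with independent $\mathcal{N}(0,G)$ rows, where $G \succ 0$, and let $Y = A\theta + \sigma\varepsilon$. For positive weights $\lambda_l$, consider minimizing
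\begin{align} \label{eq:generic}
\|Y - Au\|_2 + \sum_{l=1}^{2p} \lambda_l |u_l|.
\end{align}
Let $\Omega$ be the set of pairs $(u,z) \in \R^{2p} \times \R^{2p}$ such that the support $E$ of $u$ has size $k \leq n-1$, with $z_l = \lambda_l \sign(u_l)$ for $l \in E$ and $|z_l| < \lambda_l$ for $l \notin E$.
Fixing $E$ and the signs of $u_E$ defines a {\em cell} of $\Omega$, which is an open set in the coordinates $(u_E, z_{E^c})$.
Let $\nu$ be the measure on $\Omega$ that equals Lebesgue measure on each cell.

\begin{prop} \label{prop:density}
Almost surely, either every minimizer of~\eqref{eq:generic} interpolates $Y$, or there is a unique minimizer $\hat u$ and its residual $\hat r$ is non-zero.
On the latter event, the pair formed by $\hat u$ and $\hat z = A^\top \hat r/\|\hat r\|_2$ lies in $\Omega$ almost surely, and its density with respect to $\nu$ is
\begin{align} \label{eq:density}
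f(u,z) = c_k\, \varphi_G(z)\, \det(G_{EE})\, (\sigma^2 + \rho_E^2)\, v(u)^{-(n+1)/2}\, h_k\big(z^\top(\theta - u)\big).
\end{align}
Here $c_k>0$ depends only on $(k,n,\sigma)$, the function $\varphi_G$ is the $\mathcal{N}(0,G)$ density, and
\begin{gather*}
v(u) = \sigma^2 + (\theta-u)^\top G (\theta - u), \qquad
\rho_E^2 = \min_{u' :\, u'_{E^c} = 0} (\theta-u')^\top G(\theta-u'), \\
h_k(x) = \int_0^\infty R^{n-1-k} e^{-(R-x)^2/(2\sigma^2)}\, dR.
\end{gather*}
\end{prop}

This is proved in Appendix~\ref{app:density}.
The important feature of~\eqref{eq:density} is that $h_k$ is nondecreasing. This follows by substituting $R = x + t$, because $n-1-k \geq 0$.
The integration variable $R$ is the length of the residual, and the monotonicity would be lost if we conditioned on it.

\begin{proof}[Proof of Theorem~\ref{th:lasso}]
In each case we write~\eqref{eq:sqrt} in the form~\eqref{eq:generic}, and we let $\pi_j : \Omega \to \Omega$ be the map induced by swapping the $j$-th variable with its knockoff.
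This map will be an involution that preserves $\nu$, changes the sign of $W_j$, and leaves $\xi_j$ and $W_{-j}$ unchanged.
We will show that
\begin{align} \label{eq:swap}
f(u,z) \leq f(\pi_j(u,z)) \qquad \text{whenever } W_j > 0 \text{ and } \xi_j\beta_j \leq 0.
\end{align}

In case (i), take $A = [S,D]$ and $u = (a,d) = (b+b', b-b')$. Then $\theta = (\beta,\beta)$, and $G$ is block diagonal with blocks $\Sigma - \diag(s)/2$ and $\diag(s)/2$.
The statistics~\eqref{eq:lcd} take the form~\eqref{eq:min-stat}, and $\pi_j$ changes the signs of $d_j$ and $z_{p+j}$.
This does not affect $E$, $\varphi_G(z)$, or $z^\top u$.
If $W_j>0$, both $d_j$ and $z_{p+j}$ have sign $\xi_j$.
If also $\xi_j\beta_j \leq 0$, applying $\pi_j$ changes $z^\top\theta$ by $-2\beta_j z_{p+j} \geq 0$, and it changes $v(u)$ by $2 s_j \beta_j d_j \leq 0$.
Neither change can decrease~\eqref{eq:density}.

In case (ii), take $A = [X,\tilde X]$ and $u = (b,b')$. Then $\theta = (\beta,0)$, and $G$ is diagonal with two copies of $\Sigma$.
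The map $\pi_j$ exchanges coordinates $j$ and $p+j$ of both $u$ and $z$.
This does not affect $k$, $\det(G_{EE})$, $\varphi_G(z)$, or $z^\top u$.
If $W_j>0$, then $j \in E$ and $z_j = \xi_j\lambda_j$, so $\xi_j(z_j - z_{p+j}) \geq 0$; further, $\xi_j(b_j - b'_j) > 0$.
If also $\xi_j\beta_j \leq 0$, applying $\pi_j$ changes $z^\top\theta$ by $-\beta_j(z_j - z_{p+j}) \geq 0$, and it changes $v(u)$ by $2\Sigma_{jj}\beta_j(b_j - b'_j) \leq 0$.
Finally, $\rho_E^2 = \sum_{l \leq p,\, l \notin E} \Sigma_{ll}\beta_l^2$ cannot decrease, because $j \in E$ before the swap. Thus~\eqref{eq:swap} holds again.

Now let $\mathcal{G}_j$ record whether the fit interpolates and, if it does not, the unordered pair $\{(\hat u,\hat z), \pi_j(\hat u,\hat z)\}$.
On the interpolation event we have $W=0$ and we may take $\xi_j=+1$, so~\eqref{eq:ai} is trivial.
Otherwise, $\mathcal{G}_j$ determines $\xi_j$, $W_{-j}$ and $|W_j|$. Since $\pi_j$ preserves $\nu$, the two points of the pair have conditional probabilities proportional to $f$.
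Hence~\eqref{eq:swap} gives~\eqref{eq:ai}.
\end{proof}

\section{Power} \label{sec:power}

Both constructions lead to statistics of the form~\eqref{eq:min-stat}, so one observation covers both.

\begin{lemma} \label{lem:power}
Fix $\mu \in \R^p$ and $\eta>0$. Let $J = \{j : |\mu_j| > 2\eta\}$, and let $L$ count the indices $j$ with $|a_j - \mu_j| \vee |d_j - \mu_j| > \eta$.
If $1 + L \leq \alpha(|J| - L)$, the filter based on~\eqref{eq:min-stat} selects at least $|J|-L$ variables $j \in J$ with $\xi_j = \sign(\mu_j)$.
\end{lemma}
\begin{proof}
If $W_j < -\eta$, then $a_j$ and $d_j$ have opposite signs and magnitudes above $\eta$, so one of them is more than $\eta$ away from $\mu_j$. Hence $N^-(\eta) \leq L$.
Every $j \in J$ that is not counted by $L$ has $W_j > \eta$ and $\xi_j = \sign(\mu_j)$.
Therefore $1+N^-(\eta) \leq \alpha N^+(\eta)$, which implies $T \leq \eta$.
\end{proof}

For the general method, suppose the observations and their knockoffs are identically distributed, $n$ is even, and $|X_{ij}| \leq 1$.
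Compute the signs $e_i$ from a fixed cutoff, and define $\mu_j = \Ex[e_i D_{ij}]$.
By conditioning on $M$ and $B_{-j}$, one sees that $\mathcal{H}_{j,\xi}$ implies $\xi\mu_j \leq 0$. Reporting the sign of a non-zero $\mu_j$ is therefore a true discovery.
Let $a_j$ be the average of $e_i D_{ij}$ over the first half of the observations, which serve as training data. Let $d_j$ be the same average over the second half.

\begin{prop} \label{prop:power-general}
Fix $\delta \in (0,1)$, and let $J = \{j : |\mu_j| > 4\sqrt{\log(4p/\delta)/n}\}$. If $|J| \geq 1/\alpha$, then with probability at least $1-\delta$ the method just described selects every $j \in J$, with $\xi_j=\sign(\mu_j)$.
\end{prop}
\begin{proof}
Take $\eta = 2\sqrt{\log(4p/\delta)/n}$. Hoeffding's inequality gives $\Prob[L > 0] \leq 4p\, e^{-n\eta^2/4} = \delta$. Now apply Lemma~\ref{lem:power}.
\end{proof}

The next result concerns the square-root lasso. Its signal threshold scales with the noise level $\sigma$, however large the other effects are, and it allows order $n/\log p$ non-zero coefficients. The proof is in Appendix~\ref{app:power}.

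\begin{prop} \label{prop:power-lasso}
In case (i) of Theorem~\ref{th:lasso}, suppose the eigenvalues of $\Sigma$ lie in $[\kappa,1]$ for some $\kappa>0$. Take $s_j = \kappa$ and $\lambda_j = \lambda'_j = 4\sqrt{\log(2p)}$.
Let $\beta$ have $s_0 \geq 2/\alpha$ non-zero entries, and fix $K \geq 2/\sqrt{\alpha}$.
There are universal constants $C_1,C_2,C_3>0$ such that, if
\begin{align*}
n \geq \frac{C_1 s_0 \log(2p)}{\kappa}, \qquad \min_{j : \beta_j \neq 0} |\beta_j| \geq \frac{C_1 K\sigma}{\kappa}\sqrt{\frac{\log(2p)}{n}},
\end{align*}
then with probability at least $1 - 1/p - C_2e^{-C_3n}$, at least $(1-K^{-2})s_0$ of the non-zero effects are selected with the correct sign.
\end{prop}

\section{Discussion} \label{sec:discussion}

\textbf{Directions in the model-X framework.}
Knowing the distribution of the explanatory variables is enough to control sign errors at the nominal level, in any dimension and without a model for the outcome.
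This guarantee remains informative when no variable is conditionally independent of the outcome.
Almost independence is what makes it possible. In~\cite{li2021}, that property absorbs the dependence created by non-null environments; here it absorbs the dependence created by effects of the opposite sign.

\textbf{Limitations.}
Our results require exact knockoffs, and Theorem~\ref{th:lasso} further requires Gaussian noise and a penalty chosen independently of the data.
Like any application of~\eqref{eq:filter}, our methods make either no discoveries or at least $1/\alpha$.
The power bounds give rates but not sharp constants, and we have not carried out numerical comparisons.

\textbf{Open questions.}
We do not know whether the ordinary $\ell_1$ penalty controls sign errors for correlated Gaussian variables. In that case a swap may decrease $\rho_E$, and our proof of~\eqref{eq:swap} does not apply.
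The lasso with a fixed or cross-validated penalty on the squared loss is not covered either.
It would also be useful to combine the present results with those of~\cite{li2021}, in order to find effects that have the same direction in every environment.

\appendix

\section{An example in which the usual filter gets every sign wrong} \label{app:example}

This example is artificial, and its observations are not identically distributed. Its purpose is to show that valid knockoffs and a standard statistic do not suffice.

Let $n = 2p$. In observations $2j-1$ and $2j$, all variables are zero except the $j$-th. That variable equals $10$ or $11$ with equal probabilities in the first observation, and it equals $5$ in the second.
Exchanging $10$ with $11$, and copying all other entries, gives exact knockoffs.
Let $Y_i = -9 + \sum_j X_{ij}$, so that every effect is positive.
Fit the lasso without an intercept, minimizing
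\begin{align*}
\tfrac12\|Y - Xb - \tilde Xb'\|_2^2 + 5(\|b\|_1 + \|b'\|_1),
\end{align*}
and set $W_j = |\hat b_j| - |\tilde b_j|$.
The problem separates into $p$ strictly convex problems, each with the two columns $x = (10,5)$ and $x' = (11,5)$.

If the real variable is $x'$, the outcomes are $(2,-4)$. Their inner products with $x$ and $x'$ are $0$ and $2$, so both coefficients vanish and $W_j = 0$.
If the real variable is $x$, the outcomes are $(1,-4)$ and the inner products are $-10$ and $-9$. The solution is then $\hat b_j = -1/25$ and $\tilde b_j = 0$, because its residual has inner products $-5$ and $-18/5$ with the two columns.
In this second case $W_j = 1/25$, the lasso coefficient is negative, and so is the sign estimate of~\cite{bc2019}, since $(X_j - \tilde X_j)^\top Y = -1$.

No statistic is negative, and every positive one comes with the wrong sign. Therefore,
\begin{align*}
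\FDRd = \Prob[\mathrm{Binomial}(p,1/2) \geq 1/\alpha] \longrightarrow 1 \qquad \text{as } p \to \infty.
\end{align*}

\section{Additional proofs}

\subsection{The filter with almost independent signed statistics} \label{app:filter}

\begin{proof}[Proof of Theorem~\ref{th:filter}]
Let $H_j$ be the indicator that $\mathcal{H}_{j,\xi_j}$ is true, and let $N^\pm_{-j}$ be the counts $N^\pm$ computed without the $j$-th statistic. Define
\begin{align*}
T_j &= \min\{t \geq 0 : 1 + N^-_{-j}(t) \leq \alpha(1 + N^+_{-j}(t))\}, \\
T^* &= \min\{t \geq 0 : N^-(t) \leq \alpha(1 + N^+(t))\}.
\end{align*}
Both $H_j$ and $T_j$ are $\mathcal{G}_j$-measurable.

Suppose $W_j > T$. For $t < W_j$, the inequalities defining $T$ and $T_j$ are the same, so $T_j = T$. Further, $1/N^+(T) \leq \alpha/(1 + N^-_{-j}(T_j))$. It follows that
\begin{align*}
\FDRd
\leq \alpha \sum_{j=1}^p \Ex\left[ \frac{H_j\, \one\{W_j > T_j\}}{1 + N^-_{-j}(T_j)} \right]
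\leq \alpha \sum_{j=1}^p \Ex\left[ \frac{\one\{W_j < -T_j\}}{1 + N^-_{-j}(T_j)} \right],
\end{align*}
where terms with $T_j=\infty$ are zero. The second inequality follows by conditioning on $\mathcal{G}_j$, applying~\eqref{eq:ai} with $t = T_j$, and using $H_j \leq 1$.

Now suppose $W_j < -T_j$. For $t < |W_j|$, the inequalities defining $T_j$ and $T^*$ are the same, so $T_j = T^*$. Further, $1 + N^-_{-j}(T_j) = N^-(T^*)$. Hence
\begin{align*}
\sum_{j=1}^p \frac{\one\{W_j < -T_j\}}{1 + N^-_{-j}(T_j)}
\leq \frac{\sum_{j=1}^p \one\{W_j < -T^*\}}{N^-(T^*) \vee 1} \leq 1. \qquad \qedhere
\end{align*}
\end{proof}

\subsection{The law of the square-root lasso} \label{app:density}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
The pair $(A,Y)$ has a Lebesgue density. Thus, almost surely, $[A_E, Y]$ has full column rank for every set $E$ of size $k \leq n-1$.
For such a set and $x \in \R^k$, define
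\begin{align*}
g(x) = \|Y - A_E x\|_2, \qquad w(x) = \frac{Y - A_E x}{g(x)}, \qquad F(x) = A_E^\top w(x).
\end{align*}
Then $\nabla g = -F$, and $\nabla^2 g = A_E^\top(I - ww^\top)A_E/g$ is positive definite because $w$ is not in the span of $A_E$.
Hence $g$ is strictly convex, and $F$ is a diffeomorphism from $\R^k$ onto an open set.

\medskip\noindent{\em Step 1: uniqueness.}
Suppose a minimizer $u$, with support $E$, has a non-zero residual with direction $w$. The optimality conditions say that $z = A^\top w$ satisfies $z_l = \lambda_l\sign(u_l)$ on $E$ and $|z_l| \leq \lambda_l$ elsewhere.
If $A_E x = 0$ for some $x \neq 0$, moving $u_E$ along $x$ changes neither the fit nor the penalty, whose slope is $z_E^\top x = 0$, until a coordinate reaches zero.
We may therefore assume that $A_E$ has independent columns.

If $|E| = n$, then $\|(A_E^\top)^{-1} z_E\|_2 = 1$. This event has probability zero for each of the finitely many choices of $E$ and $z_E$.
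If $|E| \leq n-1$, the injectivity of $F$ shows that $w$ is determined by $(A_E, Y, z_E)$. For $l \notin E$, the column $A_l$ has a density given $(A_E,Y)$, so $|z_l| = \lambda_l$ has probability zero.
Thus $(u,z) \in \Omega$ almost surely.

For any $u'$, the objective~\eqref{eq:generic} is at least
\begin{align*}
w^\top(Y - Au') + \sum_l \lambda_l|u'_l| = w^\top Y + \sum_l (\lambda_l|u'_l| - z_l u'_l) \geq w^\top Y,
\end{align*}
with equality at $u' = u$. Equality forces $u'_{E^c} = 0$, and the objective is strictly convex on such vectors. So $u$ is the unique minimizer.

\medskip\noindent{\em Step 2: a change of variables.}
Fix a cell, with support $E$, and let $\zeta$ be the value of $z_E$ on it.
Let $\chi \geq 0$ be a continuous function of $(u_E,z_{E^c})$ with compact support in the cell.
For $\zeta' \in \R^k$, put $\Phi(\zeta') = \chi(x, A_{E^c}^\top w(x))$ if $\zeta' = F(x)$ for some $x$, and $\Phi(\zeta') = 0$ otherwise.
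This random function is bounded by $\sup\chi$. It is continuous, because it vanishes outside a compact subset of the open range of $F$.
By Step~1, $\Phi(\zeta)$ equals $\chi(\hat u_E,\hat z_{E^c})$ if the fit lies in the cell, and zero otherwise.
For any continuous, compactly supported probability density $q$ on $\R^k$,
\begin{align} \label{eq:area}
\int \Phi(\zeta')\, q(\zeta')\, d\zeta' = \int \chi\big(x, A_{E^c}^\top w(x)\big)\, q(F(x)) \det \nabla^2 g(x)\, dx.
\end{align}

\medskip\noindent{\em Step 3: the Gaussian integral.}
We compute the expectation of the last integrand for fixed $x$. Let $u$ equal $x$ on $E$ and zero elsewhere, and write $\delta = \theta - u$ and $v = v(u)$.
Given $A$, the residual $r = Y - Au$ has density $(2\pi\sigma^2)^{-n/2}\exp\{-\|r - A\delta\|_2^2/(2\sigma^2)\}$.
Use polar coordinates $r = Rw$, whose volume element is $R^{n-1}\,dR\,dw$, and integrate over $A$ first.
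For a fixed unit vector $w$, let $z = A^\top w$, and let $Q \in \R^{(n-1)\times 2p}$ contain the coordinates of the columns of $A$ in an orthonormal basis of $w^\perp$.
Under the marginal law of $A$, the vector $z$ and the rows of $Q$ are independent $\mathcal{N}(0,G)$. Moreover,
\begin{align*}
\|r - A\delta\|_2^2 = (R - z^\top\delta)^2 + \|Q\delta\|_2^2, \qquad \det\nabla^2 g(x) = R^{-k}\det(Q_E^\top Q_E).
\end{align*}
The expectation is therefore $\int \chi(x,z_{E^c})\, q(z_E) f(u,z)\, dz$, where
\begin{align} \label{eq:raw}
f(u,z) = \frac{|\mathbb{S}^{n-1}|}{(2\pi\sigma^2)^{n/2}}\, \varphi_G(z)\, h_k(z^\top\delta)\, \Ex\left[\det(Q_E^\top Q_E)\, e^{-\|Q\delta\|_2^2/(2\sigma^2)}\right].
\end{align}

The exponential weight in~\eqref{eq:raw} has mean $(\sigma^2/v)^{(n-1)/2}$. After normalization, it turns the rows of $Q$ into independent $\mathcal{N}(0,\Gamma)$ vectors, with $\Gamma = G - G\delta\delta^\top G/v$.
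Under that law, $\det(Q_E^\top Q_E)$ is distributed as $\det(\Gamma_{EE})$ times a product of independent chi-squared variables with $n-1,\ldots,n-k$ degrees of freedom. Finally,
\begin{align*}
\det(\Gamma_{EE}) = \det(G_{EE})\left(1 - \frac{(G\delta)_E^\top G_{EE}^{-1}(G\delta)_E}{v}\right) = \det(G_{EE})\,\frac{\sigma^2 + \rho_E^2}{v}.
\end{align*}
The last equality holds because $\delta^\top G\delta - (G\delta)_E^\top G_{EE}^{-1}(G\delta)_E$ is the squared $G$-distance from $\delta$ to the vectors supported on $E$, and $\theta - \delta$ is such a vector.
Thus~\eqref{eq:raw} coincides with~\eqref{eq:density}, and it is continuous in $(x,z)$.

To conclude, take expectations in~\eqref{eq:area} and let the support of $q$ shrink to $\zeta$.
The left side tends to $\Ex[\Phi(\zeta)]$ by dominated convergence, and the right side tends to $\int \chi f\, d\nu$.
If $E$ is empty, Step~3 gives this identity directly, with empty determinants equal to one.
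As $\chi$ and the cell are arbitrary, the proof is complete.
\end{proof}

\subsection{Power of the square-root lasso} \label{app:power}

\begin{proof}[Proof of Proposition~\ref{prop:power-lasso}]
The estimation bound below is the standard one~\cite{belloni2011}; we derive it in order to rule out interpolation as well.
Use the notation of case (i), so that $G$ has eigenvalues in $[\kappa_0,1]$, with $\kappa_0 = \kappa/2$. Write $\lambda = 4\sqrt{\log(2p)}$.
Theorem~1 of~\cite{raskutti2010} implies that, for universal $c,c'>0$, with probability at least $1 - c'e^{-cn}$,
\begin{align} \label{eq:re}
\frac{\|Ax\|_2}{\sqrt n} \geq \frac14\|G^{1/2}x\|_2 - 9\sqrt{\frac{\log(2p)}{n}}\,\|x\|_1, \qquad \forall x \in \R^{2p}.
\end{align}
Since $A^\top\varepsilon/\|\varepsilon\|_2 \sim \mathcal{N}(0,G)$, we have $\|A^\top\varepsilon\|_\infty \leq \lambda\|\varepsilon\|_2/2$ with probability at least $1 - 1/p$. Also, $\|\varepsilon\|_2 \leq 2\sqrt n$ with probability at least $1 - e^{-n/2}$.
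We work on the intersection of these three events.

Let $\hat u$ be any minimizer, let $\Delta = \hat u - \theta$, and let $I$ be the support of $\theta$, which has size $2s_0$. Convexity of the norm and optimality of $\hat u$ give
\begin{align} \label{eq:basic}
-\frac{\lambda}{2}\|\Delta\|_1 \leq \|\sigma\varepsilon - A\Delta\|_2 - \sigma\|\varepsilon\|_2 \leq \lambda\left(\|\Delta_I\|_1 - \|\Delta_{I^c}\|_1\right).
\end{align}
Hence $\|\Delta\|_1 \leq 4\|\Delta_I\|_1 \leq 4\sqrt{2s_0}\,\|\Delta\|_2$.
If $C_1$ is large enough, \eqref{eq:re} then yields $\|A\Delta\|_2 \geq \sqrt{\kappa_0 n}\,\|\Delta\|_2/8$. Consequently,
\begin{align*}
\lambda\|\Delta_I\|_1 \leq \tau\|A\Delta\|_2, \qquad \text{where } \tau := 8\lambda\sqrt{2s_0/(\kappa_0 n)} \leq 1/8.
\end{align*}
By~\eqref{eq:basic}, $\|\sigma\varepsilon - A\Delta\|_2 \leq \sigma\|\varepsilon\|_2 + \lambda\|\Delta_I\|_1$. Squaring, and using $2\varepsilon^\top A\Delta \leq 4\lambda\|\varepsilon\|_2\|\Delta_I\|_1$, we obtain
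\begin{align*}
\|A\Delta\|_2^2 \leq 6\sigma\|\varepsilon\|_2\,\tau\|A\Delta\|_2 + \tau^2\|A\Delta\|_2^2.
\end{align*}
Therefore $\|A\Delta\|_2 \leq 7\tau\sigma\|\varepsilon\|_2 < \sigma\|\varepsilon\|_2$, so the fit does not interpolate.
It also follows that $\|\Delta\|_2^2 \leq s_0\eta_0^2$, where $\eta_0 = C\sigma\kappa^{-1}\sqrt{\log(2p)/n}$ for a universal constant $C$.

Apply Lemma~\ref{lem:power} with $\mu = \beta$ and $\eta = K\eta_0$.
If $C_1 > 2C$, the set $J$ is the support of $\beta$. Further, $L \leq \|\Delta\|_2^2/\eta^2 \leq s_0/K^2$.
As $s_0 \geq 2/\alpha$ and $K^2 \geq 4/\alpha$, we have $1 + (1+\alpha)L \leq \alpha s_0$, which is the condition of the lemma.
\end{proof}

\end{document}
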